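\documentclass[10pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\sB}{\mathcal B}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sL}{\mathcal L}
\newcommand{\sP}{\mathcal P}
\newcommand{\sR}{\mathcal R}
\newcommand{\sS}{\mathcal S}
\newcommand{\Rw}[1]{\ol{\sR(#1)}^w}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\parskip=6pt
\parindent=0pt

\title{On the stability of travelling waves with vorticity,\\ without bending resistance or smallness}
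\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buffoni and Burton \cite{BB} obtained a stable set of periodic water waves by minimizing the energy at given circulation, impulse and distribution of vorticity. They assumed that the surface resists bending, that the energy is small compared with this resistance, and that the constraints exclude flat surfaces. We remove all three assumptions. For any positive surface tension and arbitrary constraints, the minimum is attained in the closure of the embedded surfaces in the energy norm, and the set of minimizers is stable in that norm for as long as the perturbed flow exists. In the absence of bending, every minimizer satisfies the Bernoulli condition in the strong sense near almost every point of the interface between water and air. If the constraints are small compared with the square root of the surface tension, every minimizer is a classical capillary-gravity wave. If instead the circulation, in the frame of zero impulse, exceeds an explicit bound, every minimizer touches the bottom, so the passage to the closure cannot be avoided.
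\end{abstract}

\section{Introduction}

Fix a period $P>0$ and a mean depth $Q>0$. We work on the half-cylinder $\Sigma=(\RR/P\ZZ)\times(0,\infty)$, whose boundary is the bottom, and write $\Om_Q=\{0<x_2<Q\}$. A \emph{curve} is a Lipschitz map $p:\RR\to\RR\times[0,\infty)$ with $p(s+P)=p(s)+(P,0)$. We see it as a loop in $\ol\Sigma$ with image $\sS_p$, length $\ell_p$ and least height $d_p=\min p_2$. It is \emph{embedded} if it is injective and $d_p>0$. Smooth curves are understood to have nonvanishing derivative.

The fluid domain $\Om_p$ is the set of points of $\Sigma\setminus\sS_p$ about which the loop has winding number zero, once the cylinder is sent into the plane by
\begin{equation}\label{exp}
x\mapsto\exp\big(2\pi i(x_1+ix_2)/P\big).
\end{equation}
For an embedded curve this is the region between the curve and the bottom. If curves $p_n$ converge uniformly to a curve $p$, the stability of winding numbers gives
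\begin{equation}\label{haus}
\ol\Sigma\setminus\Om_{p_n}\to\ol\Sigma\setminus\Om_p\text{ in Hausdorff distance},\qquad |\Om_{p_n}\triangle\,\Om_p|\to0 .
\end{equation}

Let $g\geq0$, $T>0$, $\beta\geq1$ and $E\geq0$. With $\sigma$ denoting curvature, the surface energy is
\[
\sE(p)=T(\ell_p-P)^\beta+E\int_0^{\ell_p}\sigma^2\,ds .
\]
Ordinary surface tension is the case $E=0$, $\beta=1$. Put $k=1$ if $E=0$ and $k=2$ if $E>0$. We let $\sP$ be the closure in $H^k(0,P)$ of the set of smooth embedded curves of constant speed with $|\Om_p|=PQ$. Its elements cannot cross themselves, but they may overhang, touch themselves or touch the bottom. Except inside $H^k$-norms, we identify a curve with its reparametrisation at constant speed.

A \emph{state} is a pair $(p,u)$ with $p\in\sP$ and $u\in L^2(\Om_p,\RR^2)$ whose vorticity $\zeta=\partial_1u_2-\partial_2u_1$, a distribution on $\Om_p$, lies in $L^2(\Om_p)$. The set of states is denoted by $W$, and functions on $\Om_p$ are extended by zero to $\Sigma$. We need not impose $\div u=0$, since it will hold for minimizers. The energy, horizontal impulse and circulation are
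\begin{gather*}
\sL(p,u)=\frac12\int_{\Om_p}|u|^2dx+g\int_{\Om_p}x_2\,dx+\sE(p),\\
I(p,u)=\int_{\Om_p}u_1\,dx,\qquad
C(p,u)=\int_{\Om_p}\big(u\cdot\nabla^\perp\widehat\psi-\zeta\widehat\psi\big)dx .
\end{gather*}
Here $\nabla^\perp=(\partial_2,-\partial_1)$, and $\widehat\psi(x_2)$ is any smooth function equal to $0$ near $0$ and to $1$ near $[d_p,\infty)$. If $d_p=0$, no loop in the fluid goes round the cylinder. Then $C$ is undefined and conditions on it are regarded as void.

Given $\zeta_Q\in L^2(\Om_Q)$, let $\sR(\Om_p)$ be the set of its rearrangements on $\Om_p$. The weak closure $\Rw{\Om_p}$ consists of those $\zeta\in L^2(\Om_p)$ for which
\begin{equation}\label{order}
\int_{\Om_p}F(\zeta)\,dx\leq\int_{\Om_Q}F(\zeta_Q)\,dx\quad\text{for all convex Lipschitz }F;
\end{equation}
see \cite{BuMc}. For $\mu,\nu\in\RR$ we minimize $\sL$ over
\[
V=\{(p,u)\in W:\ \zeta\in\Rw{\Om_p},\ C=\mu,\ I=\nu\},
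\]
and call the set of minimizers $\sD$. Adding $c\,e_1$ to $u$ adds $(cP,cPQ)$ to $(C,I)$ and leaves $\sL-I^2/(2PQ)$ unchanged. So $\mu$ and $\nu$ matter only through
\[
\alpha=\frac\nu Q-\mu-\int_{\Om_Q}\zeta_Q\,dx .
\]

A state is a travelling wave of speed $c$ if $u=\nabla^\perp\phi+c\,e_1$, where $\phi$ is constant on the surface and on the bottom, the vorticity is constant along the level lines of $\phi$, and the Bernoulli condition holds. For $E=0$ and $\beta=1$ this condition is
\begin{equation}\label{bern}
\tfrac12|\nabla\phi|^2+gx_2-T\sigma=\text{constant on }\sS_p .
\end{equation}

{\bf What is improved.}
Building on Burton and Toland \cite{BuTo} and on Burton's stability theory in fixed domains \cite{Bur}, Buffoni and Burton \cite[Theorems 4.3 and 5.2]{BB} proved that minimizers exist among embedded surfaces and form a stable set. They require $E>0$ and two further hypotheses. The first, (M1), says that no state in $V$ has domain $\Om_Q$. The second, (M2), bounds $e=\inf_V\sL-gPQ^2/2$ and includes the inequality $e\,(e/T)^{1/\beta}<E\pi^2$. Nothing is therefore left of the result as $E\to0$. We prove the following.
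\begin{itemize}
\item For all $E\geq0$ and all $\zeta_Q,\mu,\nu$, without (M1) or (M2), the set $\sD$ is nonempty, compact and stable. The minimum equals the infimum over embedded surfaces. For one-signed $\zeta_Q$ the vorticity is controlled in $L^2$, rather than in $(H^1)'$ (Theorems \ref{thm:exist} and \ref{thm:stab}).
\item For $E=0$ and $\beta=1$, minimizers are always regular at almost every point of the interface. They are classical waves when $(\alpha^2+\|\zeta_Q\|_2^2)/T$ is small (Theorem \ref{thm:reg}).
\item For $E=0$ and $\beta=1$, the unrestricted statement is false in the class of embedded surfaces: if $|\alpha|\geq\|\zeta_Q\|_1+2\sqrt{TP}$, every minimizer touches the bottom (Theorem \ref{thm:touch}).
\end{itemize}

Some surface energy is needed. Toland \cite{Tol} showed, for the problem of \cite{BuTo}, that when $T=E=0$ minimizers exist only in an exceptional case. For ordinary surface tension, conditional stability is known for small solitary waves that are irrotational \cite{Mie,Buf}, have constant vorticity \cite{GrWa} or carry a point vortex \cite{VWW,SWZ}. In those works the surface is a graph, and the perturbed solution is assumed to stay bounded in a norm stronger than the energy. Neither assumption is made here.

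Our regularity proof takes from Chambolle and Larsen \cite{ChLa} the idea that, when removing material lowers the bulk energy, minimality bounds the curvature on one side; see also \cite{FFLM} on strained films. A related min-max problem with length penalization is studied in \cite{CLLS}. The additional difficulties here are that removing fluid violates the constraint on the vorticity, and that the constraints on $C$ and $I$ become dependent at the flat surface. They are dealt with in Lemma \ref{lem:circ} and Proposition \ref{prop:onesided}.

{\bf Overview of the paper.}
Section 2 computes the least kinetic energy in a given domain, and Section 3 derives the Bernoulli condition. Existence and compactness are proved in Section 4. Section 5 treats the regularity of minimizers when $E=0$, and Section 6 their stability. The Appendix shows that $\sP$ is closed under uniform limits of bounded energy, a fact used throughout.

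{\bf Some open questions.}
\newline
-- The constants in Theorem \ref{thm:reg} are not explicit. What happens between the ranges of Theorems \ref{thm:reg} and \ref{thm:touch}? Do minimizers overhang or form slits before they reach the bottom?
\newline
-- Can $\epsilon_0$ in Theorem \ref{thm:reg} be made independent of $\zeta_Q$ when the energy is small?
\newline
-- As in \cite{BB}, we prove neither uniqueness of the minimizer up to translation nor global existence for the evolution.

\section{Minimization on a fixed domain}

Whenever the formulae of this section are used we take $\nu=0$, as we may.

Let $p\in\sP$, and let $G_p\zeta\in H^1_0(\Om_p)$ solve $-\Delta G_p\zeta=\zeta$. If $d_p>0$, let $h_p$ be the harmonic function on $\Om_p$ with $h_p-(1-\widehat\psi)\in H^1_0(\Om_p)$, so that $0\leq h_p\leq1$, and set $X_p=H^1_0(\Om_p)\oplus\RR h_p$. If $d_p=0$, set $X_p=H^1_0(\Om_p)$. For $\phi\in X_p$, let $m_\phi$ be its constant value on the bottom, and define
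\[
w_\phi=\nabla^\perp\phi+\frac{m_\phi}Qe_1\ \text{ on }\Om_p,\qquad
A(\phi)=\int|w_\phi|^2dx=\int|\nabla\phi|^2dx-\frac PQm_\phi^2 .
\]
We have used $\int\partial_2\phi\,dx=-Pm_\phi$, which also shows that $w_\phi$ has zero impulse. Finally set $\kappa_p=A(h_p)$ if $d_p>0$, and $\kappa_p=\infty$ if $d_p=0$.

For a state of zero impulse write $\alpha(p,u)=-C(p,u)-\int\zeta\,dx$. On $V$ this equals $\alpha$. The definitions of $\zeta$ and $C$ give
\begin{equation}\label{ident}
\int u\cdot w_\phi\,dx=\int\zeta\phi\,dx+\alpha(p,u)\,m_\phi\qquad(\phi\in X_p).
\end{equation}

\begin{lemma}\label{lem:cont}
Let $p\in\sP$. Then $\kappa_p>0$ unless $\Om_p=\Om_Q$. Suppose that $p_n\in\sP$ converge uniformly to $p$ and $\zeta_n\to\zeta$ in $L^2(\Sigma)$. Then $G_{p_n}\zeta_n\to G_p\zeta$ in $H^1$ and $\kappa_{p_n}\to\kappa_p$. If $d_p>0$, also $h_{p_n}\to h_p$ in $H^1$.
\end{lemma}

\begin{proof}
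If $\kappa_p=0$, then $h_p=1-x_2/Q$ for $x_2<d_p$. Every boundary point of $\Om_p$ lies on a continuum in the complement, and so is regular for the Dirichlet problem. Hence $h_p$ vanishes at a lowest point of $\sS_p$. Thus $d_p=Q$, and $\Om_p=\Om_Q$ because the areas agree.

We use \v Sver\'ak's theorem \cite{Sv}. Let $U_n$ and $U$ be open subsets of a disc $B\subset\RR^2$. Suppose that $\ol B\setminus U_n$ has a bounded number of components and tends to $\ol B\setminus U$ in Hausdorff distance. Then, for $f\in H^{-1}(B)$, the solutions of $-\Delta v=f$ in $H^1_0(U_n)$ converge in $H^1$ to the solution in $H^1_0(U)$.

After the conformal map \eqref{exp} our complements have at most two components. So \eqref{haus} gives the assertion about $G_{p_n}$. If $d_p>0$, the other assertions follow from $h_{p_n}=1-\widehat\psi-G_{p_n}\Delta\widehat\psi$, with $\widehat\psi$ independent of large $n$.

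Suppose that $p$ touches the bottom at $x$, and let $\delta_n=\dist(x,\sS_{p_n})\to0$. For $\delta_n<r<P/2$, the semicircle of radius $r$ about $x$ meets both $\sS_{p_n}$ and the bottom. If $d_{p_n}>0$, the integral of $|\nabla h_{p_n}|^2$ over it is therefore at least $1/(\pi r)$. Integrating in $r$ gives $\kappa_{p_n}\to\infty$.
\end{proof}

\begin{prop}\label{prop:K}
Fix $p\in\sP$ and $\zeta\in\Rw{\Om_p}$, and consider the states in $V$ with this curve and this vorticity. If $\Om_p\neq\Om_Q$, their least kinetic energy is
\begin{equation}\label{K}
\begin{split}
K(p,\zeta)&=\max_{\phi\in X_p}\Big\{\int\zeta\phi\,dx+\alpha m_\phi-\frac12A(\phi)\Big\}\\
&=\frac12\int\zeta G_p\zeta\,dx+\frac{(\alpha+\int\zeta h_p\,dx)^2}{2\kappa_p},
\end{split}
\end{equation}
the last term being absent if $d_p=0$. It is attained only at $u=w_\phi$, where $\phi$ is the maximizer.

If $\Om_p=\Om_Q$, such states exist exactly when $\alpha+\int\zeta h_p\,dx=0$. Their least kinetic energy is then $\frac12\int\zeta G_p\zeta\,dx$, attained only at $w_\phi$ with $\phi=G_p\zeta$.
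\end{prop}

\begin{proof}
For $\phi=\varphi+mh_p$ with $\varphi\in H^1_0(\Om_p)$ we have $A(\phi)=\|\nabla\varphi\|_2^2+\kappa_pm^2$. This evaluates the maximum. In the flat case $w_{h_p}=0$, so the stated condition is necessary by \eqref{ident}; when it holds, $G_p\zeta$ is a maximizer.

In both cases the maximizer satisfies $\int w_\phi\cdot w_{\phi'}\,dx=\int\zeta\phi'dx+\alpha m_{\phi'}$ for all $\phi'\in X_p$. Thus $w_\phi$ has vorticity $\zeta$, and $(p,w_\phi)\in V$ by \eqref{ident}. For any other competitor $u$, \eqref{ident} shows that $u-w_\phi$ is orthogonal to $w_\phi$.
\end{proof}

In particular $V$ contains no state with domain $\Om_Q$ if $|\alpha|>\|\zeta_Q\|_1$. The next result extends \cite[Proposition 2.3]{BB} and \cite[Lemma 2.3]{BuTo} to our domains and to the flat case.

\begin{prop}\label{prop:vort}
Let $(p,u)\in\sD$, so that $u=w_\phi$. If $\Om_p=\Om_Q$, then $p$ is straight and $u$ is a parallel flow. Otherwise $\zeta=\lambda\circ\phi$ a.e.\ in $\Om_p$ for a decreasing function $\lambda$. In either case $\zeta\in\sR(\Om_p)$ if $\zeta_Q$ is one-signed.
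\end{prop}

\begin{proof}
Let $\Om_p\neq\Om_Q$. The derivative of \eqref{K} with respect to $\zeta$ is $\phi$, so $\zeta$ minimizes $\zeta'\mapsto\int\zeta'\phi\,dx$ on the convex set $\Rw{\Om_p}$. Also $\zeta=-\Delta\phi$ vanishes a.e.\ on each level set of $\phi\in H^2_{loc}(\Om_p)$. We use only these two facts.

Let $\zeta_Q^*$ be the decreasing rearrangement of $\zeta_Q$ on $(0,PQ)$. By \cite{Ry}, $\phi$ is an increasing function of some measure-preserving map $\theta:\Om_p\to(0,PQ)$. Put $\zeta_1=\zeta_Q^*\circ\theta$ and $U_t=\{x\in\Om_p:\phi<t\}$. By \eqref{order}, $\int_U\zeta\leq\int_{U_t}\zeta_1$ whenever $U\subset\Om_p$ and $|U|=|U_t|$. Since
\[
0\geq\int(\zeta-\zeta_1)\phi\,dx=\int_\RR\int_{U_t}(\zeta_1-\zeta)\,dx\,dt,
\]
equality holds for $U=U_t$, for almost all $t$ and then, by left continuity, for all $t$. So the values of $\zeta$ on $U_t$ are essentially no smaller than its values off $U_t$. As $\zeta$ is constant on level sets, $\zeta=\lambda\circ\phi$ with $\lambda$ decreasing.

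The same equalities show that $\zeta=\zeta_1$ outside the level sets of positive measure, and that $\zeta_1$ has mean zero on each of these. If $\zeta_Q$ is one-signed, then $\zeta=\zeta_1$.

Now let $\Om_p=\Om_Q$. The curve is straight, since any other has greater surface energy. The vorticity minimizes the strictly convex functional $\int\zeta G_p\zeta\,dx$ on the part of $\Rw{\Om_Q}$ where $\int\zeta h_p\,dx=-\alpha$. By uniqueness it is independent of $x_1$. By the multiplier rule for convex problems, it minimizes $\int\zeta'(t_0G_p\zeta+t_1h_p)\,dx$ on $\Rw{\Om_Q}$ for some $(t_0,t_1)\neq0$. Both facts above hold for $t_0G_p\zeta+t_1h_p$, whose level sets are null if $t_0=0$.
\end{proof}

\section{The Bernoulli boundary condition}

Minimizers satisfy the Bernoulli condition in the weak sense of \cite[Theorem 3.1]{BB}.

\begin{theorem}\label{thm:weak}
Let $(p,w_\phi)\in\sD$ with $\Om_p\neq\Om_Q$. Let $\om$ be a smooth solenoidal field with compact support in $\ol\Sigma$, tangent to the bottom, and let $\tau_t$ be its flow. Then
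\begin{equation}\label{weak}
\int_{\Om_p}\nabla\phi\cdot D\om\nabla\phi\,dx+g\int_{\Om_p}\div(x_2\om)\,dx+\frac d{dt}\sE(\tau_t\circ p)\Big|_{t=0}=0 .
\end{equation}
\end{theorem}

\begin{proof}
We have $\tau_t\circ p\in\sP$ by Lemma \ref{lem:closed}. Changing variables in \eqref{K}, we find that $K(\tau_t\circ p,\zeta\circ\tau_t^{-1})$ equals
\[
\max_{\varphi\in X_p}\Big\{\int\zeta\varphi\,dx+\alpha m_\varphi+\frac P{2Q}m_\varphi^2-\frac12\int|(D\tau_t)^{-T}\nabla\varphi|^2dx\Big\}.
\]
The quadratic form here is smooth in $t$, and it is nondegenerate at $t=0$ because $\kappa_p>0$. So the maximum can be differentiated with the maximizer held fixed. This gives the first term of \eqref{weak}, and the total energy is least at $t=0$.
\end{proof}

Suppose now that $E=0$ and $\beta=1$. A point of $\sS_p\cap\Sigma$ is \emph{regular} if, in some neighbourhood of it,
\begin{itemize}
\item the curve is a single arc, of class $W^{2,j}$ for all $j<\infty$, traversed once and with fluid on one side only,
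\item $\phi$ is of class $H^2$ up to this arc, and \eqref{bern} holds a.e.\ on it for some constant.
\end{itemize}
A minimizer is \emph{classical} if $\sS_p$ is the graph of a positive function of $x_1$ and all its points are regular.

\begin{prop}\label{prop:lip}
Let $E=0$, $\beta=1$ and $(p,w_\phi)\in\sD$. Let $\{|y_1|,|y_2|<r\}\subset\Sigma$ be a square in some Cartesian coordinates. Suppose that in this square the curve is the graph $y_2=\eta(y_1)$, traversed once, with $\Om_p$ below it, $|\eta|<r/2$ and $|\eta'|\leq1/10$. Then all points of the graph are regular. If $\zeta_Q\in L^j$ with $2<j<\infty$, then locally $\eta\in C^{2,1-2/j}$ and $\phi\in C^{1,1-2/j}$ up to the graph.
\end{prop}

\begin{proof}
We may assume $\Om_p\neq\Om_Q$. Extend $\eta$ to a periodic function with the same Lipschitz constant. Let $z(\xi)$ map the lower half-plane conformally onto the region under its graph, commuting with translation by the period. Then $|\arg z'|\leq1/10$; this is the maximum principle for smooth $\eta$, and follows by approximation in general. As $12/10<\pi/2$, the moduli of $(z')^{\pm12}$ are bounded by a multiple of their real parts, whose means over horizontal lines are constant. So $(z')^{\pm1}$ lie in the periodic Hardy class of exponent $12$, and converge in $L^{12}_{loc}$ to their boundary values.

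Locally, $\Phi=\phi\circ z$ vanishes on the real axis and
\[
-\Delta\Phi=\big((\zeta\circ z)|z'|\big)\,|z'|\in L^2\cdot L^{12}\subset L^{12/7}.
\]
Thus $\Phi\in W^{2,12/7}$ locally up to the axis. The traces of $\nabla\Phi$ on horizontal lines therefore vary continuously in $L^6_{loc}$. On the graph we have $|\nabla\phi|^4ds=|\nabla\Phi|^4|z'|^{-3}d\xi_1$, and $4/6+3/12<1$. Hence $|\nabla\phi|^2\in L^2_{loc}$ there.

In the coordinates $y$, take $\om=(-\chi'(y_2)b(y_1),\chi(y_2)b'(y_1))$, where $b,\chi\in C_c^\infty(-r,r)$ and $\chi=1$ on $[-r/2,r/2]$. In $\Om_p$,
\[
\nabla\phi\cdot D\om\nabla\phi=\div\big((\om\cdot\nabla\phi)\nabla\phi-\tfrac12|\nabla\phi|^2\om\big)+\lambda(\phi)\,\om\cdot\nabla\phi .
\]
The last term has integral zero. Indeed, if $\lambda$ is truncated it becomes $\om\cdot\nabla v$ with $v\in H^1(\Sigma)$, and dominated convergence applies. The flux of the other term through the image of a horizontal line is quadratic in $\nabla\Phi$ and linear in $1/z'$. So it passes to the limit as the line approaches the axis, where the tangential derivative of $\Phi$ vanishes. Now \eqref{weak} reads
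\[
\int\big(\tfrac12|\nabla\phi|^2+gx_2\big)b'\,dy_1+T\int\frac{\eta'b''}{\sqrt{1+\eta'^2}}\,dy_1=0 .
\]
This is \eqref{bern} in the sense of distributions, and it gives $\eta\in H^2_{loc}\subset C^{1,1/2}_{loc}$.

By the Kellogg--Warschawski theorem \cite[Chapter 3]{Pom}, $z'$ is of class $C^\gamma$ and nonzero up to any boundary arc of class $C^{1,\gamma}$, $0<\gamma<1$. Hence $\Phi\in H^2$ locally, the trace of $\nabla\phi$ lies in every $L^j_{loc}$ with $j<\infty$, and $\eta\in W^{2,j}_{loc}$. Then $z'\in C^\gamma$ for all $\gamma<1$, so $z''$ is locally in every $L^j$ by Cauchy's estimate, and $\phi\in H^2$. If $\zeta_Q\in L^j$, then $\Phi\in W^{2,j}\subset C^{1,1-2/j}$ locally, and \eqref{bern} gives the last assertion.
\end{proof}

\section{Minimization}

We use the following distance, which for $k=2$ is called $\dist_1$ in \cite{BB}:
\[
\dist\big((p,u),(\wt p,\wt u)\big)=\inf_s\|p(s+\cdot)-\wt p\|_{H^k(0,P)}+\|u-\wt u\|_{L^2(\Sigma)}+\|\zeta-\wt\zeta\|_{H^1(\Sigma)'} .
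\]

\begin{theorem}\label{thm:exist}
Let $g\geq0$, $T>0$, $\beta\geq1$, $E\geq0$, $\zeta_Q\in L^2(\Om_Q)$ and $\mu,\nu\in\RR$. Then $\sD$ is nonempty and compact. Each minimizer is the limit, in distance and in energy, of states in $V$ with a smooth embedded surface and with $u=\nabla^\perp\psi$, $\psi=0$ on the bottom. In particular $\min_V\sL$ is the infimum over the states considered in \cite{BB}.
\end{theorem}

We deduce this from a compactness result which will also give stability.

\begin{theorem}\label{thm:comp}
Let $(p_n,u_n)\in W$ satisfy
\[
I(p_n,u_n)\to\nu,\qquad C(p_n,u_n)\to\mu,\qquad\limsup\sL(p_n,u_n)\leq\inf_V\sL .
\]
Suppose also that
\begin{equation}\label{casimir}
\limsup\int_{\Om_{p_n}}F(\zeta_n)\,dx\leq\int_{\Om_Q}F(\zeta_Q)\,dx
\end{equation}
for $F(t)=t^2$ and for all convex Lipschitz $F$. Then a subsequence converges in distance to some $(p,u)\in\sD$. If $\zeta_Q$ is one-signed, its vorticities converge in $L^2(\Sigma)$.
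\end{theorem}

\begin{proof}
By Proposition \ref{prop:K}, $V\neq\emptyset$. So the lengths are bounded, and so are the heights, since $d_{p_n}\leq Q$. Shift the parameters so that $p_n(0)$ is bounded. Along a subsequence, $p_n\to p$ uniformly and weakly in $H^k$, while $u_n\rightharpoonup u$ and $\zeta_n\rightharpoonup\zeta$ in $L^2(\Sigma)$. By Lemma \ref{lem:closed}, $p\in\sP$ after reparametrisation.

By \eqref{haus}, $u$ and $\zeta$ vanish outside $\Om_p$, and each compact subset of $\Om_p$ is eventually contained in $\Om_{p_n}$. Hence $\zeta$ is the vorticity of $u$. Clearly $I(p,u)=\nu$. If $d_p>0$, one function $\widehat\psi$ serves for all large $n$, and so $C(p,u)=\mu$. In \eqref{order} we may assume $F(0)=0$ and integrate over a fixed bounded set. It then follows from \eqref{casimir} by weak lower semicontinuity. Thus $(p,u)\in V$.

Each term of $\sL$ is lower semicontinuous along the sequence. Therefore $(p,u)\in\sD$ and each term converges. In particular $u_n\to u$ in $L^2$ and $\ell_{p_n}\to\ell_p$. The latter gives $|p'|\leq\ell_p/P$, so $p$ already has constant speed, and $p_n\to p$ in $H^1$. If $E>0$, then also $\|p_n''\|_2\to\|p''\|_2$, and the convergence holds in $H^2$. By Rellich's theorem, $\zeta_n\to\zeta$ in $H^1(\Sigma)'$.

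If $\zeta_Q$ is one-signed, Proposition \ref{prop:vort} gives $\|\zeta\|_2=\|\zeta_Q\|_2\geq\limsup\|\zeta_n\|_2$. Hence $\zeta_n\to\zeta$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Only the approximation remains to be shown. Let $(p,u)\in\sD$. By Proposition \ref{prop:vort} we may assume $\Om_p\neq\Om_Q$. Take smooth embedded $p_n\in\sP$ with $p_n\to p$ in $H^k$.

The sets $\Om_{p_n}\setminus\Om_p$ and $\Om_p\setminus\Om_{p_n}$ have equal measure. Let $\zeta_n$ equal $\zeta$ on $\Om_{p_n}\cap\Om_p$, and let it equal, on the first set, the mean of $\zeta$ over the second. By Jensen's inequality $\zeta_n\in\Rw{\Om_{p_n}}$, and
\[
\|\zeta_n-\zeta\|_2\leq2\|\zeta\|_{L^2(\Om_p\setminus\Om_{p_n})}\to0 .
\]
Lemma \ref{lem:cont} and \eqref{K} give $K(p_n,\zeta_n)\to K(p,\zeta)$. The corresponding states $(p_n,w_{\phi_n})$ have the required form and are a minimizing sequence. By Theorem \ref{thm:comp} and the uniqueness in Proposition \ref{prop:K}, they converge to $(p,u)$.
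\end{proof}

\section{Minimizers without bending}

In this section $E=0$ and $\beta=1$. The \emph{interface} of a state is the set of points of $\Sigma$ at which $\Om_p$ has neither density $0$ nor density $1$. It is a subset of $\sS_p$.

\begin{theorem}\label{thm:reg}
{\rm(a)} For all $g\geq0$, $T>0$, $\zeta_Q$, $\mu$ and $\nu$, every minimizer is regular at $\mathcal H^1$-almost every point of its interface.

Moreover, for each $M>0$ there are $\epsilon_0,\epsilon_1>0$, depending only on $P$, $Q$ and $M$, with the following properties.

{\rm(b)} If $g+\|\zeta_Q\|_2^2\leq MT$, every minimizer with $\ell_p\leq P+\epsilon_0$ is classical.

{\rm(c)} If $g\leq MT$ and $\alpha^2+\|\zeta_Q\|_2^2\leq\epsilon_1T$, every minimizer is classical.
\end{theorem}

\begin{theorem}\label{thm:touch}
If $|\alpha|\geq\|\zeta_Q\|_1+2\sqrt{TP}$, every minimizer touches the bottom. The infimum over embedded surfaces is then not attained.
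\end{theorem}

{\bf Remarks.}

1) Part (c) covers small constraints for any fixed $g$ and $T$. It also covers any fixed $g,\zeta_Q,\mu,\nu$ once $T$ is large. The waves are not parallel flows if $|\alpha|>\|\zeta_Q\|_1$, whatever the sign of $\zeta_Q$.

2) By Theorem \ref{thm:touch}, the restriction $\alpha^2\leq\epsilon_1T$ in (c) is optimal up to the value of $\epsilon_1$.

\begin{proof}[Proof of Theorem \ref{thm:touch}]
Suppose that $(p,u)\in\sD$ and $d=d_p>0$. Since $|\int\zeta h_p\,dx|\leq\|\zeta_Q\|_1<|\alpha|$, the domain is not $\Om_Q$. Take smooth embedded curves converging to $p$ in $H^1$, and attach to each, at a lowest point, a thin finger reaching almost to the bottom. In the limit we obtain a curve $q$ that consists of $p$ and a vertical slit of length $d$, traversed twice. By Lemma \ref{lem:closed}, $q\in\sP$.

Passing from $p$ to $q$ raises the surface energy by $2Td$ and leaves the gravitational energy unchanged. The first term in \eqref{K} does not increase, because $H^1_0(\Om_q)\subset H^1_0(\Om_p)$, and the second disappears. Comparing $h_p$ with $(1-x_2/d)^+$ gives $\kappa_p<P/d$. So the second term exceeds $4TP\cdot d/(2P)=2Td$, which contradicts minimality. The last assertion follows from Theorem \ref{thm:exist}.
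\end{proof}

Slits also give the analogue of \cite{Tol} for our constraints. With $N$ equally spaced slits in $\Om_Q$, Poincar\'e's inequality gives $K=O(N^{-2})$, and the approximation in Section 4 applies. So for $T=E=0$ and $\nu=0$ the infimum over embedded surfaces is $gPQ^2/2$, which only a fluid at rest can attain.

We turn to Theorem \ref{thm:reg}. Dividing $u$ by $\sqrt T$ and $g$ by $T$, we assume from now on that
\[
T=1,\qquad\nu=0,\qquad g+\|\zeta_Q\|_2^2\leq M .
\]
Constants depend only on $P$, $Q$ and $M$. A flat surface with one slit shows that, for every $\alpha$,
\[
\min_V\sL\leq M_1:=\tfrac12MPQ^2+2Q+\tfrac12MQ^2 .
\]
Set $M_2=M_1+1$. We first show that the circulation can be corrected at a linear cost, even near the flat surface, where $\kappa_p$ degenerates.

\begin{lemma}\label{lem:circ}
There are constants $L_0,\delta_0>0$ with the following property. Let $(p,u)\in W$ satisfy $I=0$, $d_p\geq Q/2$ and $\sL\leq M_2$, and let $|\delta|\leq\delta_0$. Then there is a state with zero impulse, circulation $C(p,u)+\delta$ and energy at most $\sL(p,u)+L_0|\delta|$, whose vorticity is a rearrangement of that of $u$.
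\end{lemma}

\begin{proof}
Let $b(x_1)$ range over a disc of radius $b_0$ in the plane spanned by $\cos(2\pi x_1/P)$ and $\sin(2\pi x_1/P)$, with the norm of $L^2(0,P)$. Take $b_0$ so small that $|b|\leq Q/4$. Let $\widehat b$ be the primitive of $b$ with mean zero. Fix a smooth $\chi(x_2)$ that vanishes near $0$ and equals $1$ on $[Q/4,\infty)$. The time-one map $\tau_b$ of the field $(-\chi'\widehat b,\chi b)$ preserves area, is the identity near the bottom, and equals $(x_1,x_2+b(x_1))$ for $x_2\geq Q/2$.

For a constant $c$, consider the state with curve $\tau_b\circ p$ and velocity
\[
u_b=\big((D\tau_b)^{-T}u\big)\circ\tau_b^{-1}+c\,b(x_1)e_1 .
\]
The first term is $u$ transported as a one-form, and the second is a periodic gradient. So the vorticity is $\zeta\circ\tau_b^{-1}$ and the circulation is unchanged. The vertical section of the domain at $x_1$ has grown by $b(x_1)$, so the impulse is
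\[
I_b=\int_{\Om_p}e_1\cdot(D\tau_b)^{-T}u\,dx+c\int_{\Om_p}b\,dx+c\|b\|^2 .
\]
The Hessian in $b$ of the first term is bounded by a constant $C_1$. Choose $c=\pm(C_1+1)$, with the sign of $-\delta$. Then the Hessian of $\pm I_b$ is at least $2$, while that of the energy $\sL_b$ is bounded by a constant $2C_2$.

Two closed half-planes through the origin have a ray in common. So there is a unit vector $b$ along which, at the origin, $\pm I$ has nonnegative derivative and $\sL$ has nonpositive derivative. Thus
\[
\pm I_{tb}\geq t^2,\qquad\sL_{tb}\leq\sL(p,u)+C_2t^2\qquad(0\leq t\leq b_0).
\]
If $Q|\delta|\leq b_0^2$, then $I_{tb}=-Q\delta$ for some $t\leq\sqrt{Q|\delta|}$. Now add $(\delta/P)e_1$ to the velocity. This restores zero impulse, adds $\delta$ to the circulation, and does not raise the energy.
\end{proof}

The main step is that removing fluid from a minimizer cannot save much length.

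\begin{prop}\label{prop:onesided}
There are constants $\Lambda,a_0>0$ with the following property. Let $(p,u)\in\sD$, and let the curve $q$ be a uniform limit of smooth embedded curves of bounded length. If $\Om_q\subset\Om_p$ and $a=|\Om_p\setminus\Om_q|\leq a_0$, then
\[
\ell_p\leq\ell_q+\Lambda a .
\]
\end{prop}

\begin{proof}
By the Arzel\`a--Ascoli theorem and Lemmas \ref{lem:cont} and \ref{lem:closed}, $\kappa$ has a lower bound $\kappa_0>0$ on the curves in $\sP$ of length at most $P+M_2$ and least height at most $Q/2$. Fix
\[
L>\max\big\{L_0,\ M_2/\delta_0,\ \sqrt{2M_2/\kappa_0}\big\}.
\]
We may assume $\ell_q\leq\ell_p$ and $a\leq PQ/2$. Let $s=PQ/(PQ-a)$ and $\wt q=(q_1,sq_2)$. Then $\wt q\in\sP$ by Lemma \ref{lem:closed}, and
\begin{equation}\label{pot}
g\int_{\Om_{\wt q}}x_2\,dx+\ell_{\wt q}\leq g\int_{\Om_p}x_2\,dx+\ell_q+C_3a .
\end{equation}

Suppose that $\phi\in L^2(\Sigma)$ vanishes outside a set $\Om$ of measure $PQ$. By the Hardy--Littlewood inequality,
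\[
J(\phi):=\min_{\zeta'\in\Rw\Om}\int\zeta'\phi\,dx=\int_0^{PQ}\zeta_Q^*(t)\big[(\phi^+)^*(PQ-t)-(\phi^-)^*(t)\big]dt .
\]
The right side does not involve $\Om$. Since decreasing rearrangement is a contraction in $L^2$,
\begin{equation}\label{Jlip}
|J(\phi)-J(\wt\phi)|\leq2\|\zeta_Q\|_2\|\phi-\wt\phi\|_{L^2(\Sigma)},
\end{equation}
even if $\phi$ and $\wt\phi$ live on different domains. Put $Y(\phi)=J(\phi)+\alpha m_\phi-\frac12A(\phi)$. By \eqref{ident},
\begin{equation}\label{Ylow}
Y(\phi)\leq\int u\cdot w_\phi\,dx-\tfrac12\|w_\phi\|_2^2\leq\tfrac12\|u\|_2^2\qquad(\phi\in X_p).
\end{equation}

Now consider $\int\zeta'\phi\,dx+\alpha m_\phi-\frac12A(\phi)$ for $\zeta'\in\Rw{\Om_{\wt q}}$ and for $\phi\in X_{\wt q}$ with $|m_\phi|\leq L$. It is affine in $\zeta'$, which ranges over a weakly compact convex set. It is continuous and concave in $\phi$, and tends to $-\infty$ uniformly as $\|\nabla\phi\|_2\to\infty$. By the minimax theorem \cite[Chapter VI]{EkTe}, it has a saddle point $(\wt\zeta,\wt\phi)$.

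At this point $J(\wt\phi)=\int\wt\zeta\wt\phi\,dx$ and $-\Delta\wt\phi=\wt\zeta$. So $(\wt q,w_{\wt\phi})$ is a state with vorticity $\wt\zeta$ and zero impulse. Let $\wt\alpha=\alpha(\wt q,w_{\wt\phi})$, or $\wt\alpha=\alpha$ if $d_{\wt q}=0$. By \eqref{ident}, maximality of $\wt\phi$ says that $(\alpha-\wt\alpha)(m-m_{\wt\phi})\leq0$ for all $|m|\leq L$. Using \eqref{ident} once more, we get
\begin{equation}\label{saddle}
(\alpha-\wt\alpha)m_{\wt\phi}=L|\alpha-\wt\alpha|,\qquad Y(\wt\phi)=\tfrac12A(\wt\phi)+L|\alpha-\wt\alpha| .
\end{equation}

Since $\Om_q\subset\Om_p$, the function $\phi(x)=\wt\phi(x_1,sx_2)$ lies in $X_p$. It has the same value on the bottom as $\wt\phi$, and
\[
\|\phi-\wt\phi\|_2\leq C_4a\|\nabla\wt\phi\|_2,\qquad\|\nabla\phi\|_2^2\leq s\|\nabla\wt\phi\|_2^2 .
\]
By \eqref{Jlip} and \eqref{Ylow}, $Y(\wt\phi)\leq\frac12\|u\|_2^2+C_5a(1+\|\nabla\wt\phi\|_2^2)$. By \eqref{saddle}, $\|\nabla\wt\phi\|_2^2\leq2Y(\wt\phi)+PL^2/Q$. For small $a_0$ it follows that $Y(\wt\phi)\leq\frac12\|u\|_2^2+C_6a$. Adding \eqref{pot} gives
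\begin{equation}\label{main}
\sL(\wt q,w_{\wt\phi})+L|\alpha-\wt\alpha|\leq\min_V\sL-(\ell_p-\ell_q)+\Lambda a ,
\end{equation}
with $\Lambda=C_3+C_6$. Decrease $a_0$ so that $\Lambda a_0\leq1$. The right side is then at most $M_2$.

It remains to see that the left side of \eqref{main} is at least $\min_V\sL$. If $0<d_{\wt q}\leq Q/2$, then $\kappa_0m_{\wt\phi}^2\leq A(\wt\phi)\leq2M_2$. Hence $|m_{\wt\phi}|<L$, and $\wt\alpha=\alpha$ by \eqref{saddle}. In this case, and also if $d_{\wt q}=0$, the state itself is in $V$. If $d_{\wt q}>Q/2$, we note that $|\alpha-\wt\alpha|\leq M_2/L\leq\delta_0$. Lemma \ref{lem:circ} then gives a state in $V$ whose energy is at most the left side of \eqref{main}.
\end{proof}

Set $\epsilon=1/400$. Let $\sB=\{|y_1|,|y_2|\leq r\}\subset\Sigma$ be a square in positively oriented Cartesian coordinates, with $r<P/8$. We say that $p$ is \emph{flat in} $\sB$ if it has an arc $\gamma$ such that
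\begin{itemize}
\item $\gamma$ lies in $\{|y_1|<2r,\ |y_2|<\epsilon r\}$ and runs from $\{y_1<-r\}$ to $\{y_1>r\}$,
\item the length of $\gamma$ exceeds the increment of $y_1$ along it by less than $\epsilon r$,
\item the rest of the loop misses $\sB$.
\end{itemize}
The total decrease of $y_1$ along $\gamma$ is then less than $\epsilon r$.

\begin{lemma}\label{lem:flat}
Let $(p,u)\in\sD$, and let $p$ be flat in $\sB$, where $2\Lambda r<1$ and $4r^2\leq a_0$. Then in $\sB\cap\{|y_1|<r/3\}$ the curve is the graph of a function with Lipschitz constant at most $1/10$, traversed once, and $\Om_p$ is the part below it.
\end{lemma}

\begin{proof}
Take smooth embedded $p_n\in\sP$ with $p_n\to p$ in $H^1$. For large $n$ they are flat in $\sB$, with arcs $\gamma_n$. For $|y_1|\leq r$, let $f_n(y_1)$ be the least height of $\gamma_n$ over $y_1$; this function is lower semicontinuous. Let $\eta_n$ be the largest function such that $\eta_n\leq f_n$ and $\eta_n+y_1^2/(2r)$ is convex. Then $|\eta_n|\leq\epsilon r$. The contact set $\{\eta_n=f_n\}$ is closed, and $\eta_n''=-1/r$ on each complementary interval, which we call a gap.

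A gap of length $l$ has $l^2/(8r)\leq2\epsilon r$, so $l\leq r/5$. Taking $t=\pm r/10$ in
\[
\eta_n(y_1+t)\geq\eta_n(y_1)+t\eta_n'(y_1)-t^2/(2r)
\]
gives $|\eta_n'|\leq1/10$ for $|y_1|\leq9r/10$. The part of $\sB$ under the graph of $\eta_n$ misses $p_n$. It lies in $\Om_{p_n}$, because $\gamma_n$ crosses $\sB$ from left to right.

The arc $\gamma_n$ visits the contact points with $|y_1|\leq9r/10$ in order of increasing $y_1$. Suppose on the contrary that it visited $B'$ before $B$, with $B$ to the left of $B'$. Join the left side of $\sB$ to $B'$ along $\gamma_n$, and $B$ to the right side along $\gamma_n$. This can be done inside $\sB$, since $y_1$ decreases by less than $\epsilon r$. Prolong both paths vertically to the lower side. We get two disjoint paths in a square with interlacing end points, which is impossible.

Choose contact points with abscissae $y_n^-\in(-3r/4,-r/2)$ and $y_n^+\in(r/2,3r/4)$. Let $\gamma_n^0$ be the arc between them, and let $q_n$ be obtained from $p_n$ by replacing $\gamma_n^0$ with the graph of $\eta_n$. At contact points this graph is tangent to $\gamma_n$. So $q_n$ is an embedded $C^1$-curve, and $\Om_{q_n}\subset\Om_{p_n}$.

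By the ordering, each gap in $(y_n^-,y_n^+)$ corresponds to an arc of $\gamma_n^0$, and these arcs are disjoint. Each of them bounds, together with the parabola over the gap, a Jordan domain $R$ above the graph. Horizontally, $R$ lies within $\epsilon r$ of the gap. Let $\mathbf n(y_1)$ be the upward unit normal of the full parabola, seen as a vector field. On $R$ the slope of the parabola is at most $1/10+\epsilon$, so $\div\mathbf n\geq1/(2r)$. By the divergence theorem, the arc is longer than the parabola by at least $|R|/(2r)$. Let $\rho_n$ be the sum of the areas $|R|$. Summing over the gaps, and using Green's formula, we find
\[
\ell_{p_n}-\ell_{q_n}\geq\frac{\rho_n}{2r},\qquad
|\Om_{p_n}\setminus\Om_{q_n}|=\int_{\gamma_n^0}(y_2-\eta_n(y_1))\,dy_1\leq\rho_n\ .
\]

Along a subsequence, $y_n^\pm\to y^\pm$ and $\rho_n\to\rho$, while $\eta_n\to\eta$, $\gamma_n^0\to\gamma^0$ and $q_n\to q$ uniformly. By \eqref{haus}, $\Om_q\subset\Om_p$ and $|\Om_p\setminus\Om_q|\leq\min\{\rho,4r^2\}$. Since the $q_n$ can be smoothed, Proposition \ref{prop:onesided} applies and gives
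\[
\rho/(2r)\leq\ell_p-\ell_q\leq\Lambda\rho .
\]
Hence $\rho=0$ and $\ell_p=\ell_q$.

Every point of the graph of $\eta$ over $(y^-,y^+)$ lies on $\gamma^0$. Otherwise a fixed disc about it would miss $\gamma_n^0$ for large $n$. The part of this disc above the graph of $\eta_n$ would lie in some $R$, contrary to $\rho=0$. So $\gamma^0$ contains the graph and has the same length and end points. It is therefore the graph, traversed once. The rest of $p$ misses $\sB\cap\{|y_1|<r/3\}$, and the winding number changes across the graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
(b) Fix $r<\min\{P/8,Q/2\}$ as in Lemma \ref{lem:flat}. The height $p_2$ takes the value $Q$, and its oscillation is at most $\frac12(\ell_p^2-P^2)^{1/2}$. On any arc of the loop, the length exceeds the increment of $x_1$ by at most $\ell_p-P$. So, for small $\epsilon_0$, the curve is flat in every upright square of half-side $r$ centred on $\{x_2=Q\}$. Apply Lemma \ref{lem:flat} and Proposition \ref{prop:lip}.

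(c) Work with $M+1$ in place of $M$, and with $\epsilon_1\leq1$. Let $p$ be straight and $u=\nabla^\perp G_p\zeta_Q$. This state has energy at most $\frac12gPQ^2+\frac12Q^2\epsilon_1$, and $|\alpha(p,u)|\leq\|\zeta_Q\|_1$. For small $\epsilon_1$, Lemma \ref{lem:circ} gives $\min_V\sL\leq\frac12gPQ^2+C_7\sqrt{\epsilon_1}$. The gravitational energy of any state is at least $\frac12gPQ^2$. So every minimizer has length at most $P+C_7\sqrt{\epsilon_1}$, and (b) applies.

(a) Take any $M\geq g+\|\zeta_Q\|_2^2$. We use the area formula and the existence a.e.\ of approximate tangent lines to a rectifiable set \cite[Chapter 2]{AFP}. They show that almost every $x\in\sS_p$ has a finite number $N$ of preimages in a period, all of them Lebesgue points of $p'$, and that the corresponding vectors $p'$ are parallel. Let $x$ be such a point of the interface. Centre the coordinates $y$ at $x$, with the $y_1$-axis along one of these vectors. If $N=1$, then $p$ is flat in all small squares centred at $x$, and $x$ is regular by Lemma \ref{lem:flat} and Proposition \ref{prop:lip}.

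We show that $N\geq2$ is impossible. For small $r$, the length of $p$ inside
\[
\Pi=\{|y_1|<r,\ |y_2|<r/16\}
\]
exceeds $3r$, and $p$ misses the long sides of $\Pi$. As the density at $x$ is neither $0$ nor $1$, exactly one long side lies in the fluid. The same holds for smooth embedded $p_n\to p$ with $n$ large. By Sard's theorem we can choose $r$ so that all $p_n$ cross the short sides transversally.

The set $\Om_{p_n}\setminus\ol\Pi$ has finitely many components and its complement in $\Sigma$ is connected. So each component is bounded in $\Sigma$ by a single closed curve. Each is adjacent to the path formed by the two short sides and the wet long side. Move along this path. Whenever two consecutive wet segments belong to components not yet joined, join them by a very thin strip of fluid, lying in $\ol\Pi$ along the dry segment between them. Each such step merges two boundary curves into one.

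After rounding corners we obtain one smooth embedded curve $q_n$. It follows the wet long side once and each short side at most twice, so
\[
\ell_{q_n}\leq\ell_{p_n}-3r+2r+r/2+o(1).
\]
Let the width of the strips tend to zero as $n\to\infty$. A uniform limit $q$ of the $q_n$ satisfies $\Om_q\subset\Om_p$, $|\Om_p\setminus\Om_q|\leq r^2/4$ and $\ell_q\leq\ell_p-r/2$. For small $r$ this contradicts Proposition \ref{prop:onesided}.
\end{proof}

\section{On stability}

We return to arbitrary $E\geq0$ and $\beta\geq1$.

{\bf Definition: admissible flow.}
Let $\ol t\in(0,\infty]$. A family of states $(p(t),u(t))$, $0\leq t<\ol t$, is an \emph{admissible flow} with circulation $\mu_0$ and impulse $\nu_0$ if, for all $t$,
\[
\sL(p(t),u(t))\leq\sL(p(0),u(0)),\qquad C(p(t),u(t))=\mu_0,\qquad I(p(t),u(t))=\nu_0,
\]
and $\int_{\Om_{p(t)}}F(\zeta(t))\,dx\leq\int_{\Om_{p(0)}}F(\zeta(0))\,dx$ for all convex $F$.

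Smooth solutions of the free-boundary Euler equations are admissible, with equality throughout. So are the regular flows of \cite{BB}, whose vorticity is shown in the appendix of that paper to evolve by rearrangement. The definition also allows loss of energy, mixing of vorticity, and contact of the surface with itself or with the bottom.

\begin{theorem}\label{thm:stab}
Let $g\geq0$, $T>0$, $\beta\geq1$, $E\geq0$, $\zeta_Q\in L^2(\Om_Q)$ and $\mu,\nu\in\RR$. For every $\varepsilon>0$ there is $\delta>0$ such that any admissible flow with
\begin{gather*}
\sL(p(0),u(0))<\min_V\sL+\delta,\qquad|\mu_0-\mu|<\delta,\qquad|\nu_0-\nu|<\delta,\\
\dist_{L^2}\Big(\zeta(0),\Rw{\Om_{p(0)}}\Big)<\delta
\end{gather*}
satisfies
\[
\dist\big((p(t),u(t)),\sD\big)<\varepsilon\quad\text{for all }t\in[0,\ol t).
\]
If $\zeta_Q$ is one-signed, the same holds with the norm of $H^1(\Sigma)'$ in the distance replaced by that of $L^2(\Sigma)$.
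\end{theorem}

\begin{proof}
Otherwise there are admissible flows satisfying the hypotheses with $\delta=1/n$, and times $t_n$ at which their distance from $\sD$ is at least $\varepsilon$. If $F$ is convex and Lipschitz, \eqref{order} gives
\[
\int_{\Om_{p_n(t_n)}}F(\zeta_n(t_n))\,dx\leq\int_{\Om_{p_n(0)}}F(\zeta_n(0))\,dx\leq\int_{\Om_Q}F(\zeta_Q)\,dx+\frac{\sqrt{PQ}}n\|F'\|_\infty .
\]
Likewise $\|\zeta_n(t_n)\|_2\leq\|\zeta_Q\|_2+1/n$. So Theorem \ref{thm:comp} applies to the states at the times $t_n$, and a subsequence converges to a point of $\sD$. This is a contradiction, for either distance.
\end{proof}

{\bf Remarks.}

1) Suppose that $E>0$ and that (M1) and (M2) hold. By Theorem \ref{thm:exist} and \cite[Theorem 4.4]{BB}, $\sD$ is then the set of minimizers found in \cite{BB}. We recover \cite[Theorem 5.2]{BB} in the form with $\dist_1$ given in the third remark after it.

2) By Theorem \ref{thm:exist}, the hypotheses on the initial state are satisfied by some states with smooth embedded surfaces, even when no minimizer is embedded.

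3) In the range of Theorem \ref{thm:reg}(c), with $|\alpha|>\|\zeta_Q\|_1$, we obtain a stable set of classical, non-parallel capillary-gravity waves. The perturbed surfaces need not be graphs, and no bound on their curvature is assumed. The result is conditional only on the existence of the flow.

\section{Appendix: approximation by embedded curves}

\begin{lemma}\label{lem:closed}
Let the curve $q$, with $|\Om_q|=PQ$, be the uniform limit of curves $p_n$ with $\sup\sE(p_n)<\infty$. Suppose that each $p_n$ is smooth and embedded, or belongs to $\sP$. Then $q$, reparametrised at constant speed, belongs to $\sP$.
\end{lemma}

\begin{proof}
We may assume that all $p_n$ are smooth and embedded. It is enough to find smooth injective curves that converge uniformly to $q$, with convergence of the length and, if $E>0$, of $\int\sigma^2ds$. Indeed, length is lower semicontinuous on every arc, so it then converges on every arc. Hence the parametrisations at constant speed converge uniformly, and so in $H^k$, because the norms converge. Vertical translations and dilations tending to the identity make the curves embedded with area $PQ$.

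\emph{The case $E=0$.} Passing to a subsequence, let the length measures of $p_n$ converge weakly to a measure $\mathfrak m$ on the cylinder. Fix $\varepsilon>0$. For a given centre, almost every circle is $\mathfrak m$-null and transversal to all $p_n$. By the Vitali--Besicovitch theorem \cite[Chapter 2]{AFP}, finitely many disjoint closed discs bounded by such circles, of diameter less than $\varepsilon$, cover all but $\varepsilon$ of $\mathfrak m$.

Replace each arc of $p_n$ across one of these discs by its chord. Disjoint arcs in a disc have end points that do not interlace, so the chords are disjoint. The new curve $q_n$ is thus injective, and it lies within $\varepsilon$ of $p_n$.

Choose $\delta>0$ so that the closed $\delta$-neighbourhood of the circles has measure less than $\varepsilon$. The arcs that stay in this neighbourhood have total length at most $\varepsilon+o(1)$, and so do their chords. Each other arc has length at least $2\delta$, so the number of these arcs is bounded independently of $n$. The chord of such an arc exceeds the length of $q$ on the same parameter interval by at most $2\|p_n-q\|_\infty$. Outside the discs the length is at most $\varepsilon+o(1)$. Hence $\limsup\ell_{q_n}\leq\ell_q+2\varepsilon$. Round the corners and let $\varepsilon\to0$.

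\emph{The case $E>0$.} At constant speed, $p_n\to q$ weakly in $H^2$ and strongly in $C^1$. Along a subsequence, the measures $\sigma_n^2\,ds$ on the cylinder converge to $\sigma^2ds+\mathfrak m$. Here $\sigma^2ds$ is the corresponding measure for $q$, counted with multiplicity, and $\mathfrak m\geq0$. We modify the sequence so as to remove $\mathfrak m$.

Each $x\in\sS_q$ has finitely many preimages in a period. The tangents there are parallel, since a transversal crossing would persist for $p_n$. So in a small square centred at $x$, the curve $q$ consists of finitely many graphs $y_2=f^i(y_1)$, which cross the square and avoid its upper and lower sides. For large $n$, $p_n$ consists there of disjoint graphs $f_n^i\to f^i$. Passing to a subsequence, we may assume that their order is independent of $n$. The $f^i$ are then weakly ordered in the same way.

Let $0\leq\chi(y_1)\leq1$ be smooth, equal to $1$ near $0$ and to $0$ near the sides of the square. Replace $f_n^i$ by
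\[
\vartheta_nf_n^i+(1-\vartheta_n)f^i,\qquad\vartheta_n=1-(1-1/n)\chi .
\]
As $\vartheta_n>0$, the new graphs are strictly ordered. So the new curves are injective, and they still converge to $q$ weakly in $H^2$.

In the square, $\mathfrak m$ is the limit of the measures $|(f_n^i-f^i)''|^2(1+|(f^i)'|^2)^{-5/2}dy_1$, carried by the graphs and summed over $i$. The modification multiplies $(f_n^i-f^i)''$ by $\vartheta_n$, up to an error tending uniformly to zero. It therefore multiplies $\mathfrak m$ by $(1-\chi)^2$ in the square and leaves it unchanged elsewhere. The new defect measure is no larger than $\mathfrak m$ and vanishes on a neighbourhood of $x$ that depends only on $q$ and $\chi$.

Finitely many such neighbourhoods cover $\sS_q$. After finitely many modifications we have $\mathfrak m=0$, and mollifying the resulting injective $H^2$-curves completes the proof.
\end{proof}

\end{document}
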